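\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[titletoc]{appendix}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xxqed}{\hfill$\triangle$}

\begin{document}

\title{\bf Ising Form Factors and Schur Indices as Solutions of Null Vector Equations}
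\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diagonal correlations of the square lattice Ising model are sums of multiple integrals called form factors. We show that every such form factor is annihilated by an explicit product of null vector operators of the Virasoro algebra at central charge one. This leads to a proof, for any number of particles, of the ``Russian doll'' and direct sum structures conjectured by Boukraa, Hassani, Maillard, McCoy, Orrick and Zenine. We also deduce the conjecture of Beem and Rastelli on the order of the modular differential equation for the Schur index of $\mathcal N=4$ super Yang--Mills theory with gauge group $\mathrm{SU}(M)$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Many multiple integrals in mathematical physics satisfy linear differential equations for general reasons. Such reasons rarely tell what the equation is, or even its order. This work determines the equations for two infinite families of integrals, one of which turns out to be contained in the other.

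\subsection{Review on diagonal form factors and Schur indices}

The spin correlation between the sites $(0,0)$ and $(N,N)$ of the square lattice Ising model is $(1-t)^{1/4}\sum_j f^{(j)}_N(t)$, where $t\in(0,1)$ is the temperature variable. The sum is over even $j\geq0$ below the critical temperature and over odd $j$ above it. Put $a=\lceil j/2\rceil$, $b=\lfloor j/2\rfloor$ and $\epsilon=a-b$. By \cite{BHM,LM}, the $j$-particle \emph{form factor} is
\begin{multline}\label{eqnformfactor}
f^{(j)}_N(t)=\frac{t^{jN/2+ab}}{a!\,b!\,\pi^j}\int_{[0,1]^j}
\prod_{i=1}^{a}\frac{x_i^{N+\frac12-\epsilon}}{\sqrt{(1-x_i)(1-tx_i)}}\,
\prod_{l=1}^{b}y_l^{N-\frac12+\epsilon}\sqrt{(1-y_l)(1-ty_l)}\\
\times\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,l}(1-tx_iy_l)^2}\,dx\,dy\,,
\end{multline}
where $\Delta$ is the Vandermonde product. The integral is holomorphic in $N$ for $\operatorname{Re}N>-\frac12$.

Boukraa, Hassani, Maillard, McCoy, Orrick and Zenine \cite{BHM} found differential equations for $f^{(j)}_N$ for small $j$ by computer algebra, and conjectured that the following pattern holds in general.
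\begin{enumerate}[(a)]
\item (Russian doll) The function $f^{(j)}_N$ is annihilated by a product $\sL_{j+1}\sL_{j-1}\sL_{j-3}\cdots$. Here $\sL_m$ has order $m$, does not depend on $j$, is polynomial in $N^2$, and is singular only at $0,1,\infty$.
\item (Symmetric powers) The operator $\sL_{j+1}$ is equivalent to the $j$th symmetric power of $\sL_2$.
\item (Direct sum) For integer $N$ the product in (a) is also a direct sum, and $f^{(j)}_N$ is a polynomial in the complete elliptic integrals $K$ and $E$.
\end{enumerate}
For $N=0,1$ the generating series of the form factors are theta functions \cite{ONGP,BHM,MG}, and Mangazeev and Guttmann \cite{MG} gave a Toda-type recursion from which further values of $N$ can be computed. Assis, Maillard and McCoy \cite{AMM} proved, for $j=2,3$ and all $N$, that $f^{(j)}_N$ is a homogeneous polynomial in hypergeometric functions plus a combination of lower form factors. They proposed the same shape for larger $j$. To our knowledge the operators $\sL_m$ have not been constructed for general $m$.\\

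The second family consists of the unflavored Schur indices of $\mathcal N=4$ super Yang--Mills theory with gauge group $\mathrm{SU}(M)$. With $q=e^{\pi\ii\tau}$, and normalized as a vacuum character, the index is
\begin{equation}\label{eqnSchur}
\chi_M(\tau)=\frac{q^{\frac{M^2-1}{4}}}{M!}\,\frac{(q^2;q^2)_\infty^{2M-2}}{(q;q^2)_\infty^{2M-2}}
\oint_{|x_i|=1}\prod_{i\neq l}\Big(1-\frac{x_i}{x_l}\Big)\frac{(q^2x_i/x_l;q^2)^2_\infty}{(qx_i/x_l;q^2)^2_\infty}\prod_{i=1}^M\frac{dx_i}{2\pi\ii x_i}\,.
\end{equation}
A \emph{monic modular differential equation} of order $r$ for a group $\Gamma$ is given by an operator
\begin{equation}\label{eqnMLDE}
D^{(r)}+\sum_{i=1}^r g_i\,D^{(r-i)}\,,
\end{equation}
where $D^{(n)}$ is the $n$-fold Serre derivative starting in weight zero and $g_i$ is a holomorphic modular form of weight $2i$ for $\Gamma$. Beem and Rastelli \cite{BR} computed such equations for $\chi_M$ for small $M$. They conjectured that the least order is $(M+1)^2/4$ for odd $M$, with $\Gamma=\mathrm{SL}_2(\ZZ)$, and $M(M+2)/4$ for even $M$, with $\Gamma=\Gamma^0(2)$.

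Closed formulas for $\chi_M$ are known \cite{BDF,PP}, and the span of its modular transforms is studied in \cite{LPY}. The dimension of that span is only a lower bound for the order, because zeros of the Wronskian would produce poles in the coefficients $g_i$.

\subsection{Null vector equations and their factorization}

Our operators are built from first order ones. Fix $m\geq1$. Let $h_m=(m-1)^2/4$, and let $\kappa=\frac14$ if $m$ is odd and $\kappa=0$ if $m$ is even. Define
\begin{equation}\label{eqnell}
\ell_n^{[h]}=(n-1)\Big(\frac{N^2}{4(-t)^n}+\frac{\kappa}{(1-t)^n}\Big)
+(-t)^{1-n}\big((1-t)\partial_t-\kappa-h\big)+(1-t)^{1-n}\big(t\partial_t+\kappa+h\big)
\end{equation}
and
\begin{equation}\label{eqnLm}
\sL_m=\sum_{0=i_0<i_1<\cdots<i_r=m}\frac{(-1)^{m-r}\,(m-1)!^2}{\prod_{s=1}^{r-1}i_s(m-i_s)}\;
\ell^{[h_m+i_{r-1}]}_{i_r-i_{r-1}}\circ\cdots\circ\ell^{[h_m+i_0]}_{i_1-i_0}\,.
\end{equation}
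Let $\sF_j=\sL_{j+1}\sL_{j-1}\sL_{j-3}\cdots$, the product ending with $\sL_1$ or $\sL_2$. Our first result proves (a).

\begin{thm}[=Lemma \ref{lemFuchs}+Theorem \ref{thmODE}]\label{thmODEintro}
For all $j\geq0$ and $\operatorname{Re}N>-\frac12$ one has
\[
\sF_j\,f^{(j)}_N=0\,.
\]
The operator $\sF_j$ is monic of order $\lfloor (j+2)^2/4\rfloor$ and polynomial in $N^2$. It is Fuchsian, and has no singular points, apparent or not, other than $0,1,\infty$.
\end{thm}

The proof identifies \eqref{eqnformfactor} with a Virasoro conformal block at central charge $c=1$. The field at the point $t$ then has weight $1/16$, which is not degenerate. A symmetry of conformal blocks replaces it by a field of weight $0$ or $1/4$. The Verma modules of these weights contain infinite chains of singular vectors, and the chain is the Russian doll. The idea that the terms of such expansions are $c=1$ blocks is due to Gamayun, Iorgov and Lisovyy \cite{GIL}, who discuss the Ising model among their examples.

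The second result proves (b) and (c), and shows that the equation cannot be shortened.

\begin{thm}[=Proposition \ref{propgenericN}+Theorem \ref{thmweight}+Theorem \ref{thmdirectsum}]\label{thmstructureintro}
For real $N\geq0$ with $N\notin\frac12+\ZZ$, the operator $\sL_{j+1}$ is irreducible and equivalent to the $j$th symmetric power of $\sL_2$. If $N$ is an integer, then moreover the following hold.
\begin{enumerate}[i).]
\item There are nonzero homogeneous polynomials $p_w$ of degree $w$ in $2K/\pi$ and $2E/\pi$, with coefficients in $\QQ[t^{\pm1/2}]$, such that
\[
\sum_{j\geq0}f^{(j)}_N\sin^ju=\frac1{\cos^Nu}\sum_{w\geq0}p_w\,u^w\,.
\]
\item The operator $\sF_j$ is the direct sum of the minimal operators of $p_j,p_{j-2},p_{j-4},\dots$.
\item The operator $\sF_j$ is the minimal operator of $f^{(j)}_N$, unless $N=0$ and $j\geq2$ is even. In that case exactly the summand $\partial_t$ is superfluous.
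\end{enumerate}
\end{thm}

At the excluded values $N\in\frac12+\ZZ$ the operator $\sL_2$ is reducible. To obtain (i) we write the integrand as a Frobenius determinant of Szeg\"o kernels and integrate it over $A$-cycles by Fourier expansion. Bourdier, Drukker and Felix \cite{BDF} used this technique for the Schur index. Zhou \cite{Zho} used it for the Bloch--Okounkov $n$-point function, where he separated the weights by means of Taylor coefficients of the Kronecker function, as we do here.

Finally, $\chi_M$ is essentially the form factor $f^{(M-1)}_1$. This gives the conjecture of Beem and Rastelli.

\begin{thm}[=Theorem \ref{thmSchur}]\label{thmSchurintro}
Let $M\geq2$. Let $\Gamma=\mathrm{SL}_2(\ZZ)$ for odd $M$ and $\Gamma=\Gamma^0(2)$ for even $M$. Then $\chi_M$ satisfies a monic modular differential equation for $\Gamma$ of order $\lfloor (M+1)^2/4\rfloor$, and none of smaller order.
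\end{thm}

We do not treat off-diagonal form factors, nor the analogous conjectures for the terms of the magnetic susceptibility.

\subsection*{Structure of the paper}
In Section \ref{secconstruction} we recall the results on conformal blocks that we use and derive the basic properties of $\sL_m$. In Section \ref{secevaluation} we evaluate the form factors as conformal blocks and prove Theorem \ref{thmODEintro}. In Section \ref{secfiner} we specialize to integer $N$ and complete the proofs of Theorem \ref{thmstructureintro} and Theorem \ref{thmSchurintro}. Appendix \ref{appendixelliptic} contains the identities for elliptic functions needed there.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item We write $\epsilon(n)\in\{0,1\}$ for the parity of $n$, and $[u^n]f$ for the coefficient of $u^n$ in $f$.
\item We put $I_m=\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\}$.
\item Let $\mathcal D=\CC(t)[\partial_t]$. The minimal operator of a function $f$ is the monic generator of $\Ann f\subseteq\mathcal D$. Two operators $P,P'$ are equivalent if $\mathcal D/\mathcal DP\cong\mathcal D/\mathcal DP'$. An operator is the direct sum of some others if it is their least common left multiple and the orders add up.
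\end{itemize}

\section{Construction of the operators $\sL_m$}\label{secconstruction}

\subsection{Conformal blocks at $c=1$}

Let $[J_n,J_{n'}]=\frac n2\delta_{n+n',0}$. Let $V_\sigma=\CC[J_{-1},J_{-2},\dots]$ be the Fock module on which $J_0=\sigma$. The operators $L_n=\sum_r:\!J_rJ_{n-r}\!:$ make $V_\sigma$ a Virasoro module with $c=1$ and highest weight $\sigma^2$. We always assume $2\sigma\notin\ZZ$. By the Kac determinant formula $V_\sigma$ is then an irreducible Verma module. Its Shapovalov form $\langle-,-\rangle$ is the form with $\langle1,1\rangle=1$ for which $J_n$ is adjoint to $J_{-n}$.

For $\theta,\theta'\in\CC$ there is a unique formal sum $W(\theta,\theta')=1+(\text{terms of positive degree})$ with
\begin{equation}\label{eqnchain}
L_nW=(L_0+n\theta^2-\theta'^2)W\,,\qquad n\geq1\,.
\end{equation}

\begin{dfn}
The conformal block with weights $\theta_0^2,\theta_t^2,\theta_1^2,\theta_\infty^2$ at $0,t,1,\infty$ is
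\[
\mathcal F_\sigma(\theta_0,\theta_t,\theta_1,\theta_\infty)=t^{\sigma^2-\theta_0^2-\theta_t^2}\,\mathcal B_\sigma(\theta_0,\theta_t,\theta_1,\theta_\infty)\,,\qquad
\mathcal B_\sigma=\big\langle W(\theta_1,\theta_\infty),\,t^{L_0-\sigma^2}W(\theta_t,\theta_0)\big\rangle\,.
\]
Here $\mathcal B_\sigma\in1+t\,\CC[[t]]$. It is even in each of the four parameters $\theta_\bullet$.
\end{dfn}

We need the relation of Alday, Gaiotto and Tachikawa \cite{AGT}. It is proved in \cite{AFLT}; see also \cite{MMS} for $c=1$. We quote it in the form given in \cite{GIL}.

\begin{thm}[\cite{AFLT}]\label{thmAGT}
Let $(\beta_1,\beta_2,\beta_3,\beta_4)=(\theta_t+\theta_0,\ \theta_t-\theta_0,\ \theta_1+\theta_\infty,\ \theta_1-\theta_\infty)$. Then
\[
\mathcal B_\sigma(\theta_0,\theta_t,\theta_1,\theta_\infty)=(1-t)^{2\theta_t\theta_1}Z_\sigma(\beta_1,\beta_2,\beta_3,\beta_4)\,,\qquad
Z_\sigma=\sum_{\mu,\nu}t^{|\mu|+|\nu|}\,Z_{\mu,\nu}(\sigma)\,Z_{\nu,\mu}(-\sigma)\,.
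\]
The sum is over pairs of partitions, and, with $\mu'$ the conjugate of $\mu$,
\[
Z_{\mu,\nu}(\sigma)=\prod_{(i,l)\in\mu}\frac{\prod_{s=1}^4(\beta_s+\sigma+i-l)}{(\mu'_l+\mu_i-i-l+1)^2\,(\mu'_l+\nu_i-i-l+1+2\sigma)^2}\,.
\]
\end{thm}

The only consequence we use is that $Z_\sigma$ is symmetric in $\beta_1,\dots,\beta_4$.

\subsection{Differential operators from singular vectors}

Take $\theta_0=\theta_\infty=N/2$ and $\theta_1^2=\kappa$. We recall three classical facts; a textbook account is \cite[Chapters 6 and 8]{DMS}.
\begin{itemize}
\item (Benoit--Saint-Aubin \cite{BSA}) In the Verma module with $c=1$ and highest weight vector $v$ of weight $h_m$, the vector
\begin{equation}\label{eqnBSA}
\sum_{0=i_0<\cdots<i_r=m}\frac{(-1)^{m-r}\,(m-1)!^2}{\prod_{s=1}^{r-1}i_s(m-i_s)}\,L_{i_{r-1}-i_r}\cdots L_{i_0-i_1}v
\end{equation}
is singular. Its weight is $h_m+m=h_{m+2}$.
\item (Ward identities \cite{BPZ}) The block extends to arbitrary vectors of the Verma module placed at $t$. If $G(t)$ is the block of a vector $\psi$ of weight $h$, then $\ell_n^{[h]}G$ is the block of $L_{-n}\psi$. The block of a singular vector of weight $\theta^2$ is a constant multiple of $\mathcal F_\sigma(\theta_0,\theta,\theta_1,\theta_\infty)$.
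\item (Feigin--Fuchs \cite{FF}) The operator $\sL_m$ attached to \eqref{eqnBSA} satisfies
\begin{equation}\label{eqnindicial}
\sL_m\,t^\rho=\prod_{\delta\in I_m}\big(\rho+h_m-\delta(\delta+N)\big)\cdot t^{\rho-m}+O(t^{\rho-m+1})\,.
\end{equation}
\end{itemize}
In the second item, \eqref{eqnell} is the usual operator $\sum_{i=0,1}\big((n-1)\theta_i^2z_i^{-n}-z_i^{1-n}\partial_{z_i}\big)$. It acts on homogeneous functions of degree $\theta_\infty^2-\theta_0^2-\theta_1^2-h$ and is restricted to $(z_0,z_1)=(-t,1-t)$.

Applying \eqref{eqnindicial} with $\rho=\sigma^2-N^2/4-h_m$ fixes the constant in the second item. We obtain
\begin{equation}\label{eqnshift}
\sL_m\,\mathcal F_\sigma\big(\tfrac N2,\tfrac{m-1}2,\tfrac{\epsilon(m)}2,\tfrac N2\big)
=\prod_{\delta\in I_m}\Big(\sigma^2-\big(\tfrac N2+\delta\big)^2\Big)\cdot
\mathcal F_\sigma\big(\tfrac N2,\tfrac{m+1}2,\tfrac{\epsilon(m)}2,\tfrac N2\big)\,.
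\end{equation}

\begin{lem}\label{lemFuchs}
The operators $\sL_m$ and $\sF_j$ are monic, of orders $m$ and $\lfloor(j+2)^2/4\rfloor$ respectively. They have coefficients in $\QQ[N^2,t^{\pm1},(1-t)^{-1}]$ and are regular singular at $0,1,\infty$. The exponents of $\sF_j$ at $0$ are, with multiplicity,
\begin{equation}\label{eqnexponents}
\delta(\delta+N)-\tfrac14\epsilon(j)\,,\qquad \delta\in I_m\,,\quad m=j+1,\,j-1,\,j-3,\dots
\end{equation}
\end{lem}

\begin{proof}
Each $\ell_n^{[h]}$ has order at most one and $\ell_1^{[h]}=\partial_t$. So the only term of order $m$ in \eqref{eqnLm} is the one with $r=m$, and it equals $\partial_t^m$. Also $(j+1)+(j-1)+\cdots=\lfloor(j+2)^2/4\rfloor$.

The operator $t^n\ell_n^{[h]}$ is a polynomial in $t\partial_t$ whose coefficients are holomorphic at $0$. They are holomorphic at $\infty$ too, since the leading parts of the last two terms of \eqref{eqnell} cancel there. In the same way $(1-t)^n\ell_n^{[h]}$ is a polynomial in $(1-t)\partial_t$ with coefficients holomorphic at $1$. These properties pass to products, with $n$ replaced by the sum of the indices, and this is the criterion of Fuchs. Iterating \eqref{eqnindicial} and using $h_m+m=h_{m+2}$ gives \eqref{eqnexponents}.
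\end{proof}

\begin{ex}
One has $\sL_1=\partial_t$ and
\begin{align*}
\sL_2&=\partial_t^2+\frac{2t-1}{t(t-1)}\partial_t+\frac1{4t(t-1)}-\frac{N^2}{4t^2}\,,\\
\sL_3&=\partial_t^3+\frac{4(2t-1)}{t(t-1)}\partial_t^2+\frac{14t^2-15t+2}{t^2(t-1)^2}\partial_t+\frac{8t^2-15t+5}{2t^2(t-1)^3}-N^2\Big(\frac1{t^2}\partial_t+\frac1{t^3}\Big)\,.
\end{align*}
These are the first operators found in \cite{BHM}. \xxqed
\end{ex}

\section{Evaluation of form factors as conformal blocks}\label{secevaluation}

\subsection{Integrals with two kinds of screening charges}

The following lemma is a form of the integral representation of Dotsenko and Fateev \cite{DF}. We give a proof because we need it with the real contours of \eqref{eqnformfactor}.

\begin{lem}\label{lemCoulomb}
Let $a,b\geq0$ be integers, and let $\alpha_0,\alpha_t,\alpha_1,\alpha_\infty$ be real numbers with
\[
\sigma=\alpha_0+\alpha_t+a=\alpha_\infty-\alpha_1+b\,,\qquad 2\sigma\notin\ZZ\,.
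\]
Assume that $2\alpha_0,2\alpha_t>-1$ if $a>0$, and that $2\alpha_\infty,-2\alpha_1>-1$ if $b>0$. Put
\begin{multline*}
\mathcal I(t)=\int_{[0,1]^{a+b}}\prod_{i=1}^ax_i^{2\alpha_0}(1-x_i)^{2\alpha_t}(1-tx_i)^{2\alpha_1}
\prod_{l=1}^by_l^{2\alpha_\infty}(1-y_l)^{-2\alpha_1}(1-ty_l)^{-2\alpha_t}\\
\times\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,l}(1-tx_iy_l)^2}\,dx\,dy\,.
\end{multline*}
Then $\mathcal I(t)=\mathcal I(0)\,Z_\sigma(\alpha_t+\alpha_0,\ \alpha_t-\alpha_0,\ \alpha_1+\alpha_\infty,\ \alpha_1-\alpha_\infty)$.
\end{lem}

\begin{proof}
Put $A_0=\sigma$ and $A_n=\alpha_t+\sum_ix_i^n$ for $n\geq1$. Let
\[
\omega(x)=\Delta(x)^2\prod_ix_i^{2\alpha_0}(1-x_i)^{2\alpha_t}\,,\qquad
U(x)=\exp\Big(\sum_{r\geq1}\frac2rA_rJ_{-r}\Big)\cdot1\,.
\]
Then $J_nU=A_nU$ for $n\geq0$. Hence for $n\geq1$
\[
L_nU=\Big(\sum_{r=0}^nA_rA_{n-r}+2\sum_{r\geq1}A_{n+r}J_{-r}\Big)U\,,\qquad
L_0U=\Big(\sigma^2+2\sum_{r\geq1}A_rJ_{-r}\Big)U\,.
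\]
On the other hand, differentiation and the relation $\sigma=\alpha_0+\alpha_t+a$ give
\begin{align*}
\sum_i\partial_{x_i}\big((x_i^{n+1}-x_i)\,\omega\big)&=\Big(\sum_{r=0}^nA_rA_{n-r}-\sigma^2-n\alpha_t^2+\alpha_0^2\Big)\omega\,,\\
\sum_i(x_i^{n+1}-x_i)\,\partial_{x_i}U&=2\sum_{r\geq1}(A_{n+r}-A_r)J_{-r}U\,.
\end{align*}
Therefore
\[
\omega\cdot(L_n-L_0-n\alpha_t^2+\alpha_0^2)\,U=\sum_i\partial_{x_i}\big((x_i^{n+1}-x_i)\,\omega\,U\big)\,.
\]
The right hand side integrates to zero, because $(x_i^{n+1}-x_i)\,\omega$ vanishes at $x_i=0$ and $x_i=1$. By \eqref{eqnchain}, the average of $U(x)$ with respect to $\omega$ is $W(\alpha_t,\alpha_0)$.

The same argument applies with $(\alpha_0,\alpha_t,a)$ replaced by $(\alpha_\infty,-\alpha_1,b)$. It presents $W(\alpha_1,\alpha_\infty)$ as the average of the vector $U'(y)$ formed from $A_r'=-\alpha_1+\sum_ly_l^r$. Now
\begin{align*}
\big\langle U'(y),t^{L_0-\sigma^2}U(x)\big\rangle&=\exp\Big(\sum_{r\geq1}\frac2rA_rA_r't^r\Big)\\
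&=(1-t)^{2\alpha_t\alpha_1}\prod_i(1-tx_i)^{2\alpha_1}\prod_l(1-ty_l)^{-2\alpha_t}\prod_{i,l}(1-tx_iy_l)^{-2}\,.
\end{align*}
Averaging over $x$ and $y$ gives $\mathcal B_\sigma(\alpha_0,\alpha_t,\alpha_1,\alpha_\infty)=(1-t)^{2\alpha_t\alpha_1}\mathcal I(t)/\mathcal I(0)$. The claim follows from Theorem \ref{thmAGT}.
\end{proof}

\subsection{The Russian doll structure}

\begin{prop}\label{propblock}
Let $N>0$ be real and not an integer. Put $\sigma=(N+j)/2$ and $\epsilon=\epsilon(j)$. Then $f^{(j)}_N$ is a positive multiple of $\mathcal F_\sigma\big(\frac N2,\frac\epsilon2,\frac{1-\epsilon}2,\frac N2\big)$.
\end{prop}

\begin{proof}
The integral in \eqref{eqnformfactor} is $\mathcal I(t)$ for
\[
2\alpha_0=N+\tfrac12-\epsilon\,,\qquad \alpha_t=\alpha_1=-\tfrac14\,,\qquad 2\alpha_\infty=N-\tfrac12+\epsilon\,.
\]
Both expressions for $\sigma$ in Lemma \ref{lemCoulomb} equal $(N+j)/2$. The four arguments of $Z_\sigma$ are, in order,
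\[
-\frac\epsilon2+\frac N2\,,\qquad -\frac{1-\epsilon}2-\frac N2\,,\qquad -\frac{1-\epsilon}2+\frac N2\,,\qquad -\frac\epsilon2-\frac N2\,.
\]
Exchange the second and the fourth. The result is the quadruple of Theorem \ref{thmAGT} for
\[
\theta_0=\theta_\infty=\frac N2\,,\qquad\theta_t=-\frac\epsilon2\,,\qquad\theta_1=-\frac{1-\epsilon}2\,.
\]
Since $\theta_t\theta_1=0$, we get $\mathcal I(t)/\mathcal I(0)=\mathcal B_\sigma\big(\frac N2,\frac\epsilon2,\frac{1-\epsilon}2,\frac N2\big)$. The powers of $t$ agree as well, because $\sigma^2-N^2/4-\epsilon/4=jN/2+ab$.
\end{proof}

\begin{thm}\label{thmODE}
For all $j\geq0$ and $\operatorname{Re}N>-\frac12$ one has $\sF_jf^{(j)}_N=0$.
\end{thm}

\begin{proof}
First let $N$ be as in Proposition \ref{propblock}. Apply \eqref{eqnshift} successively for $m=1+\epsilon,\,3+\epsilon,\dots,j+1$. The block produced by each step is the one required by the next. At the last step the factor with $\delta=j/2\in I_{j+1}$ vanishes, since $\sigma=(N+j)/2$. Thus $\sF_jf_N^{(j)}=0$. For fixed $t$ the left hand side is holomorphic in $N$, so it vanishes on the whole half-plane.
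\end{proof}

\subsection{Symmetric powers for non-integer $N$}

\begin{prop}\label{propgenericN}
Let $N>0$ with $2N\notin\ZZ$. Then $\sL_{j+1}$ is irreducible and equivalent to the $j$th symmetric power of $\sL_2$.
\end{prop}

\begin{proof}
The function $f_N^{(1)}$ is a multiple of $t^{N/2}\,{}_2F_1(\frac12,N+\frac12;N+1;t)$. This hypergeometric equation is irreducible and has nontrivial unipotent monodromy at $t=1$. Its Galois group therefore contains $\mathrm{SL}_2$, and $\mathrm{Sym}^j(\mathcal D/\mathcal D\sL_2)$ is a simple module of dimension $j+1$. It is thus enough to find a nonzero solution of $\sL_{j+1}$ which is a homogeneous polynomial of degree $j$ in $f_N^{(1)},\partial_tf_N^{(1)}$ over $\CC(t)$.

Put $\sigma=(N+j)/2$ and $\theta_1=\epsilon(j+1)/2$, so that $j\theta_1\in\ZZ$. By \eqref{eqnshift} and Theorem \ref{thmAGT}, a solution is
\[
\mathcal F_\sigma\big(\tfrac N2,-\tfrac j2,\theta_1,\tfrac N2\big)=t^{jN/2}(1-t)^{-j\theta_1}\,Z_\sigma\big(\sigma-j,\ \theta_1-\tfrac N2,\ \theta_1+\tfrac N2,\ -\sigma\big)\,.
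\]
This $Z_\sigma$ is the one in Lemma \ref{lemCoulomb} for
\[
(a,b)=(j,0)\,,\qquad 2\alpha_t=2\alpha_1=\theta_1-\tfrac j2\in\tfrac12+\ZZ\,,\qquad 2\alpha_0=N-\theta_1-\tfrac j2\,.
\]
When $b=0$, Heine's formula gives $\mathcal I(t)=j!\det(\mu_{r+s})_{0\leq r,s<j}$, where
\[
\mu_r=B(2\alpha_0+r+1,2\alpha_t+1)\;{}_2F_1(-2\alpha_1,\,2\alpha_0+r+1;\,2\alpha_0+2\alpha_t+r+2;\,t)\,.
\]
In this form the identity of Lemma \ref{lemCoulomb} continues meromorphically in $\alpha_0,\alpha_t,\alpha_1$, coefficient by coefficient. At our parameters none of $2\alpha_0$, $2\alpha_t$, $2\alpha_0+2\alpha_t$ is an integer. So all terms are finite, and $\mathcal I(0)\neq0$ by Selberg's formula. The parameters of each $\mu_r$ differ from $(\frac12,N+\frac12;N+1)$ by integers. By contiguity $t^{N/2}\mu_r\in\CC(t)f_N^{(1)}+\CC(t)\partial_tf_N^{(1)}$, and the determinant has the required form.
\end{proof}

\section{Finer structure at integer distance}\label{secfiner}

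From now on $N\geq0$ is an integer. We use the Jacobi elliptic functions of modulus $k=\sqrt t$ and nome $q=e^{\pi\ii\tau}$, with the notation of Appendix \ref{appendixelliptic}. We put
\[
\hK=\frac{2K}\pi\,,\qquad\hE=\frac{2E}\pi\,,\qquad g(z)=k\sn^2z\,.
\]

\subsection{Form factors as $A$-cycle integrals}

\begin{lem}\label{lemAcycle}
One has
\begin{equation}\label{eqnAcycle}
f^{(j)}_N=\frac{k^{\lfloor j/2\rfloor}}{j!\,\pi^j}\int_{[-K,K]^j}\prod_{i<l}g(z_i-z_l)\prod_ig(z_i)^N\,dz\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\nu$ be a finite measure on $[-K,K]$ invariant under $z\mapsto-z$. The addition formula reads
\[
k\sn(z-z')=T(z,z')-T(z',z)\,,\qquad T(z,z')=\frac{k\sn z\,\cn z'\dn z'}{1-t\sn^2z\,\sn^2z'}\,.
\]
The operator $T$ on $L^2(\nu)$ maps even functions to odd ones and kills odd functions. Hence $\det(1+\lambda(T-T^*))=\det(1+\lambda^2TT^*)$. We compare the coefficients of $\lambda^{2n}$, using Lemma \ref{lemFrobenius} on the left, and Andr\'eief's identity and the Cauchy determinant on the right. With $x_i=\sn^2z_i$ and $y_i=\sn^2z_{n+i}$ we get
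\begin{equation}\label{eqnevenmeasure}
\frac{k^n}{(2n)!}\int\prod_{i<l}g(z_i-z_l)\,d\nu^{2n}
=\frac{t^{n^2}}{n!^2}\int\prod_{i=1}^nx_i(1-y_i)(1-ty_i)\,\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,l}(1-tx_iy_l)^2}\,d\nu^{2n}\,.
\end{equation}
The map $x=\sn^2z$ pushes $dz$ forward to $dx/\sqrt{x(1-x)(1-tx)}$. So the choice $d\nu=g^Ndz/\pi$ gives \eqref{eqnAcycle} for $j=2n$.

For $j=2n+1$, replace $n$ by $n+1$ in \eqref{eqnevenmeasure}, add a point mass at $0$ to $\nu$, and take the part linear in that mass. On the right only a $y$-variable can sit at $0$. This gives
\begin{multline*}
\frac{k^{n+1}}{j!}\int\prod_{i<l}g(z_i-z_l)\prod_ig(z_i)\,d\nu^{j}\\
=\frac{t^{(n+1)^2}}{(n+1)!\,n!}\int\prod_{i=1}^{n+1}x_i\prod_{l=1}^ny_l^2(1-y_l)(1-ty_l)\,\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,l}(1-tx_iy_l)^2}\,d\nu^{j}\,.
\end{multline*}
Taking $d\nu=g^{N-1}dz/\pi$ and dividing by $k$ proves \eqref{eqnAcycle} for all real $N\geq1$. Analytic continuation in $N$ covers $N=0$.
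\end{proof}

\subsection{Decomposition into parts of pure weight}

Let $A(z)=\exp\int_0^z\!\int_0^{z'}\dn^2\in\QQ[t][[z]]$. For formal variables $X,Y$ define
\begin{equation}\label{eqnphi}
\varphi(z)=\frac{e^{-Yz}A(z+X)}{A(z)A(X)\cn X}\Big(\frac{\cn(z+X)}{\sn z}+\dn(z+X)\Big)\,,\qquad
\varphi_+(z)=\frac{\varphi(z)+\varphi(-z)}2\,.
\end{equation}
Then $\varphi_+\in\QQ[t][[z,X,Y]]$. For a power series $S(z)$ let $H_N[S]=\det\big(S^{(i+l)}(0)\big)_{0\leq i,l<N}$. Up to a nonzero rational factor depending only on $N$,
\begin{equation}\label{eqnconfluent}
H_N[S]=\lim_{\zeta\to0}\Delta(\zeta)^{-2}\det\big(S(\zeta_i-\zeta_l)\big)_{1\leq i,l\leq N}\,.
\end{equation}
By Lemma \ref{lemFrobenius}, $H_N[\dn]$ is therefore a nonzero rational multiple of $t^{\lfloor N^2/4\rfloor}$.

\begin{dfn}\label{dfnpw}
Let $P_w(X,Y)$ be the homogeneous part of degree $w$ of
\[
\Psi_N(X,Y)=e^{-XY/2}A(X)(1+\sn X)\,\frac{H_N[\varphi_+]}{H_N[\dn]}\ \in\ \QQ[t^{\pm1}][[X,Y]]\,.
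\]
Put $p_w=t^{-\epsilon(wN)/2}P_w(\hK,\hE)$.
\end{dfn}

\begin{thm}\label{thmweight}
One has
\begin{equation}\label{eqnweight}
\sum_{j\geq0}f^{(j)}_N\sin^ju=\frac1{\cos^Nu}\sum_{w\geq0}p_wu^w\,.
\end{equation}
Moreover $p_w\neq0$ for all $w$.
\end{thm}

\begin{proof}
Put $\lambda=\sin u$, $X=u\hK$ and $Y=u\hE$, with $u$ small. Let $\mathsf S$ be the operator with kernel $\dn(z-z')$ on $L^2([-K,K],dz/\pi)$. By \eqref{eqnFourierdn}, its eigenvalue on $e^{\pi\ii rz/K}$ is $2/(q^r+q^{-r})$. Hence $\mathsf S(1+\lambda\mathsf S)^{-1}$ has a kernel $R(z-z')$, and by Lemma \ref{lemresolvent}
\begin{align*}
\det(1+\lambda\mathsf S)&=\prod_{r\in\ZZ}\Big(1+\frac{2\lambda}{q^r+q^{-r}}\Big)=e^{-XY/2}A(X)(1+\sn X)\,,\\
R(z)&=\frac\pi K\sum_{r\in\ZZ}\frac{e^{\pi\ii rz/K}}{q^r+q^{-r}+2\lambda}=\frac{\varphi_+(z)}{\cos u}\,.
\end{align*}

Write $d(z_1,\dots,z_n)=\det(\dn(z_i-z_l))$, and take $N$ further points $\zeta=(\zeta_1,\dots,\zeta_N)$. Fredholm's formula for the minors of the resolvent is
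\begin{equation}\label{eqnminor}
\sum_{j\geq0}\frac{\lambda^j}{j!\,\pi^j}\int_{[-K,K]^j}d(\zeta,z_1,\dots,z_j)\,dz=\det(1+\lambda\mathsf S)\,\det\big(R(\zeta_i-\zeta_l)\big)\,.
\end{equation}
Since $\lfloor\frac{N+j}2\rfloor-\lfloor\frac N2\rfloor-\lfloor\frac j2\rfloor=\epsilon(jN)$, Lemma \ref{lemFrobenius} gives
\[
\frac{d(\zeta,z_1,\dots,z_j)}{d(\zeta)}=k^{\epsilon(jN)+\lfloor j/2\rfloor}\prod_{i<l}g(z_i-z_l)\prod_{i,l}g(z_i-\zeta_l)\,.
\]
Divide \eqref{eqnminor} by $d(\zeta)$ and let $\zeta\to0$ in each coefficient of $\lambda$. By Lemma \ref{lemAcycle} and \eqref{eqnconfluent},
\[
\sum_{j\geq0}\lambda^j\,k^{\epsilon(jN)}f^{(j)}_N=\frac{\Psi_N(u\hK,u\hE)}{\cos^Nu}\,.
\]
Treating the even and odd parts in $u$ separately gives \eqref{eqnweight}.

By \eqref{eqnweight}, the families $p_j,p_{j-2},\dots$ and $f^{(j)}_N,f^{(j-2)}_N,\dots$ are related by a unitriangular constant matrix. By \eqref{eqnformfactor}, the members of the second family are nonzero and have distinct orders of vanishing at $t=0$. So both families are linearly independent, and $p_w\neq0$.
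\end{proof}

\begin{ex}\label{exN1}
Multiplying \eqref{eqnweight} by $\cos^Nu$ gives
\[
f^{(j)}_N=p_j-\sum_{i<j}[u^j]\big(\sin^iu\cos^Nu\big)\cdot f^{(i)}_N\,.
\]
This determines the constants in the decomposition proposed in \cite{AMM}. For instance $f_N^{(2)}=p_2+\frac N2$ and $f_N^{(3)}=p_3+\frac{3N+1}6f_N^{(1)}$.

Now take $N=1$. From \eqref{eqnphi},
\[
\varphi_+(0)=\frac{A'(X)}{A(X)}-Y+\frac{(1-\sn X)\dn X}{\cn X}\,.
\]
At $X=u\hK$, $Y=u\hE$ this gives $\Psi_1=(\Theta\sn)'(X)+\Theta'(X)$, with $\Theta$ as in \eqref{eqnthetas}. It follows that
\begin{equation}\label{eqnN1}
\sum_{w\geq0}t^{\epsilon(w)/4}p_w\,u^w=\frac{\vartheta_1'(u)+\vartheta_4'(u)}{\vartheta_1'(0)}\,.
\end{equation}
In particular we recover the formula $2f_1^{(2)}=1-3\hK\hE+(2-t)\hK^2$ of \cite{BHM}. \xxqed
\end{ex}

\subsection{Direct sum structure and minimality}

\begin{thm}\label{thmdirectsum}
Let $N\geq0$ be an integer and $j\geq0$.
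\begin{enumerate}[i).]
\item The minimal operator of $p_w$ is irreducible and equivalent to the $w$th symmetric power of $\sL_2$.
\item The operator $\sF_j$ is the direct sum of the minimal operators of $p_j,p_{j-2},\dots$, and $\sL_{j+1}$ is equivalent to the first of them.
\item The operator $\sF_j$ is the minimal operator of $f_N^{(j)}$, unless $N=0$ and $j\geq2$ is even. In that case the minimal operator is the same direct sum without the summand $\partial_t$, which belongs to $p_0=1$.
\end{enumerate}
\end{thm}

\begin{proof}
\begin{enumerate}[i).]
\item The $\mathcal D$-module $\CC(t)\hK+\CC(t)\hE$ is that of Legendre's equation, whose Galois group is $\mathrm{SL}_2$. All its symmetric powers are simple. Let $\mathcal M_w$ be $t^{-\epsilon(wN)/2}$ times the space of homogeneous polynomials of degree $w$ in $\hK,\hE$ over $\CC(t)$. Then $\mathcal M_w\cong\mathrm{Sym}^w\mathcal M_1$ is simple of dimension $w+1$. It is generated by its nonzero element $p_w$. Since $p_1=f_N^{(1)}$ is annihilated by $\sL_2$, we have $\mathcal M_1\cong\mathcal D/\mathcal D\sL_2$.

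\item Below, $w$ runs through $j,j-2,\dots$. The operator $\sF_w$ is a right factor of $\sF_j$. By Theorem \ref{thmODE}, $\sF_j$ annihilates every $f_N^{(w)}$, and hence every $p_w$. The simple modules $\mathcal M_w$ have distinct dimensions, so
\[
\mathcal D\Big/\bigcap_w\Ann p_w\ \cong\ \bigoplus_w\mathcal M_w\,.
\]
The dimension of this module is the order of $\sF_j$. Thus $\mathcal D\sF_j=\bigcap_w\Ann p_w$, which is the first claim. For $j\geq2$, the module $\mathcal D/\mathcal D\sL_{j+1}$ is the kernel of $\mathcal D/\mathcal D\sF_j\to\mathcal D/\mathcal D\sF_{j-2}$, so it is isomorphic to $\mathcal M_j$. For $j\leq1$ one has $\sL_{j+1}=\sF_j$.

\item By \eqref{eqnweight},
\[
f_N^{(j)}=\sum_wc_{j,w}\,p_w\,,\qquad c_{j,w}=[\lambda^j]\,\frac{(\arcsin\lambda)^w}{(1-\lambda^2)^{N/2}}\,.
\]
A sum of pairwise non-isomorphic simple submodules is direct. So $\Ann f_N^{(j)}$ is the intersection of those $\Ann p_w$ for which $c_{j,w}\neq0$. All odd Taylor coefficients of $\arcsin\lambda$ are positive, and for $N>0$ so are all even ones of $(1-\lambda^2)^{-N/2}$. Hence $c_{j,w}>0$, except that $c_{j,0}=0$ when $N=0$ and $j>0$.\qedhere
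\end{enumerate}
\end{proof}

\subsection{Modular differential equations for Schur indices}

We now regard $t=\vartheta_2^4/\vartheta_3^4$ as a function of $\tau$. It is the universal covering of $\CC\setminus\{0,1\}$ by the upper half-plane, with group $\Gamma(2)/\{\pm1\}$, and $t^{1/4}=\vartheta_2/\vartheta_3$.

\begin{lem}\label{lemSchur}
For $M\geq2$ one has
\[
\chi_M=\frac{t^{\epsilon(M-1)/4}}{2^{M-1}M}\,f_1^{(M-1)}\,.
\]
\end{lem}

\begin{proof}
It suffices to treat $0<q<1$. Put $x_i=e^{\pi\ii z_i/K}$ in \eqref{eqnSchur}. By the product expansions of $\vartheta_1$ and $\vartheta_4$, the factors indexed by $(i,l)$ and $(l,i)$ multiply to $q^{-1/2}g(z_i-z_l)$. One also has
\[
\frac{(q^2;q^2)_\infty^2}{(q;q^2)_\infty^2}=\frac{\vartheta_2\vartheta_3}{2q^{1/4}}=\frac{\sqrt k\,\hK}{2q^{1/4}}\,.
\]
The powers of $q$ cancel. The integrand is $2K$-periodic and translation invariant, so we may set $z_M=0$. This gives
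\[
\chi_M=\frac{k^{(M-1)/2}}{2^{M-1}M!\,\pi^{M-1}}\int_{[-K,K]^{M-1}}\prod_{i<l}g(z_i-z_l)\prod_ig(z_i)\,dz\,.
\]
Now compare with \eqref{eqnAcycle} for $N=1$.
\end{proof}

Together with \eqref{eqnweight} and \eqref{eqnN1}, this recovers the theta function formula of \cite{BDF}.

\begin{thm}\label{thmSchur}
Let $M\geq2$. Let $\Gamma=\mathrm{SL}_2(\ZZ)$ for odd $M$ and $\Gamma=\Gamma^0(2)$ for even $M$. The least order of a monic modular differential equation for $\Gamma$ satisfied by $\chi_M$ is $\lfloor(M+1)^2/4\rfloor$. The exponents of this equation at $\ii\infty$, in the variable $e^{2\pi\ii\tau}$, are
\[
\tfrac12\delta(\delta+1)\,,\qquad\delta\in I_m\,,\quad m=M,\,M-2,\,M-4,\dots
\]
\end{thm}

\begin{proof}
Put $N=1$, $j=M-1$, $\epsilon=\epsilon(j)$ and $r=\lfloor(M+1)^2/4\rfloor$. Let $\mathcal V$ be the solution space of $t^{\epsilon/4}\,\sF_j\,t^{-\epsilon/4}$, pulled back to the upper half-plane. It has dimension $r$, and it contains $\chi_M$ by Lemma \ref{lemSchur}. Let $\mathsf P$ be the unique operator of the shape \eqref{eqnMLDE}, with meromorphic functions $g_i$, whose solution space is $\mathcal V$.

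By Lemma \ref{lemFuchs}, $\sF_j$ is nonsingular on $\CC\setminus\{0,1\}$. Since $t(\tau)$ is unramified, the $g_i$ are holomorphic. For $\gamma\in\mathrm{SL}_2(\ZZ)$, the functions $g_i|_{2i}\gamma$ are the coefficients of the operator with solution space $\mathcal V\circ\gamma$. As $q\to0$, the value $t(\gamma\tau)$ tends to $0$, $1$ or $\infty$, and $q$ is a local coordinate at that point. These points are regular singular, so $g_i|_{2i}\gamma$ is holomorphic at $q=0$.

It remains to see that the $g_i$ are modular, that is, that $\mathcal V$ is stable under $\Gamma$. The analytic continuations of a solution of a Fuchsian equation span the solution space of its minimal operator. So by Theorem \ref{thmdirectsum} (ii), $\mathcal V$ is spanned by the $\Gamma(2)$-translates of the functions $\widetilde p_w=t^{\epsilon/4}p_w$ for $w=j,j-2,\dots$. Let $\vartheta=\vartheta_1$ for odd $M$ and $\vartheta=\vartheta_4$ for even $M$. For $\gamma\in\Gamma$ with bottom row $(c,d)$ one has, up to a root of unity,
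\[
\frac{\vartheta(u\,|\,\gamma\tau)}{\vartheta_1'(0\,|\,\gamma\tau)}=\frac{e^{\ii c(c\tau+d)u^2/\pi}}{c\tau+d}\cdot\frac{\vartheta((c\tau+d)u\,|\,\tau)}{\vartheta_1'(0\,|\,\tau)}\,.
\]
Take the coefficient of $u^{w+1}$ and use \eqref{eqnN1}. Up to a root of unity,
\[
\widetilde p_w(\gamma\tau)=\sum_{i=0}^wc^id^{w-i}\,\widetilde p_{w,i}(\tau)\,,
\]
with functions $\widetilde p_{w,i}$ independent of $\gamma$. The ratio $c/d$ takes infinitely many values on $\Gamma(2)$. Hence the $\Gamma(2)$-translates and the $\Gamma$-translates of $\widetilde p_w$ have the same span, namely that of the $\widetilde p_{w,i}$. So $\mathcal V$ is $\Gamma$-stable, and $\mathsf P$ is a monic modular differential operator of order $r$.

By Theorem \ref{thmdirectsum} (iii), the $\Gamma(2)$-translates of $\chi_M$ already span $\mathcal V$. Any modular differential operator for $\Gamma$ that annihilates $\chi_M$ annihilates these translates, so its order is at least $r$. The exponents follow from \eqref{eqnexponents} and $t=16q+O(q^2)$.
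\end{proof}

\begin{appendices}
\section{Identities for elliptic functions}\label{appendixelliptic}

\subsection{Basics on Jacobi functions}

We follow \cite[Chapters 21 and 22]{WW}. The theta functions $\vartheta_i(x)=\vartheta_i(x\,|\,\tau)$ have nome $q$, and $\vartheta_i$ without an argument is the value at $0$. One has $\hK=\vartheta_3^2$, $k=\vartheta_2^2/\vartheta_3^2$ and $\vartheta_1'=\vartheta_2\vartheta_3\vartheta_4$. For $z=\hK x$,
\begin{equation}\label{eqnthetas}
\begin{gathered}
\Theta(z):=\frac{\vartheta_4(x)}{\vartheta_4}=e^{-Ez^2/2K}A(z)\,,\\
\hK\frac{\vartheta_1(x)}{\vartheta_1'}=\Theta(z)\sn z\,,\qquad
\frac{\vartheta_2(x)}{\vartheta_2}=\Theta(z)\cn z\,,\qquad
\frac{\vartheta_3(x)}{\vartheta_3}=\Theta(z)\dn z\,.
\end{gathered}
\end{equation}
We use the Fourier expansion
\begin{equation}\label{eqnFourierdn}
\dn z=\frac\pi K\sum_{r\in\ZZ}\frac{e^{\pi\ii rz/K}}{q^r+q^{-r}}
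\end{equation}
and Kronecker's expansion
\begin{equation}\label{eqnKronecker}
\sum_{r\in\ZZ}\frac{e^{2\ii rx}}{1-e^{2\ii y}q^{2r}}=\frac\ii2\,\frac{\vartheta_1'\,\vartheta_1(x+y)}{\vartheta_1(x)\vartheta_1(y)}\,,\qquad q^2<|e^{2\ii x}|<1\,.
\end{equation}
The next lemma consists of two special cases of the Frobenius determinant \cite{Fro}.

\begin{lem}\label{lemFrobenius}
Let $S=\dn$ and $n\geq0$, or let $S=k\sn$ and $n$ be even. Then
\[
\det\big(S(z_i-z_l)\big)_{1\leq i,l\leq n}=k^{\lfloor n/2\rfloor}\prod_{i<l}g(z_i-z_l)\,.
\]
\end{lem}

\begin{proof}
As a function of $z_n$ the determinant has periods $2K$ and $2\ii K'$, since the signs acquired by the last row and the last column cancel. It vanishes to order at least two at each other $z_i$, and has poles of order at most two at $z_i+\ii K'$. So its quotient by the product is independent of $z_n$, and by symmetry is a constant $C_n$.

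Put $z_n=z_{n-1}+\ii K'+\eta$ and compare the coefficients of $\eta^{-2}$. With $z=\ii K'+\eta$ one has $-S(z)S(-z)\sim\eta^{-2}$ and $g(z)\sim1/(k\eta^2)$. Together with $g(\cdot+\ii K')=1/g$ this gives $C_n=kC_{n-2}$. Finally $C_0=1$, and $C_1=1$ when $S=\dn$.
\end{proof}

\subsection{The Fredholm determinant and the resolvent}

\begin{lem}\label{lemresolvent}
Let $X=u\hK$ and $Y=u\hE$, with $u$ small. Then
\[
\prod_{r\in\ZZ}\Big(1+\frac{2\sin u}{q^r+q^{-r}}\Big)=e^{-XY/2}A(X)(1+\sn X)\,,\qquad
\frac\pi K\sum_{r\in\ZZ}\frac{e^{\pi\ii rz/K}}{q^r+q^{-r}+2\sin u}=\frac{\varphi_+(z)}{\cos u}\,.
\]
\end{lem}

\begin{proof}
Put $\xi=-\ii e^{\ii u}$, so that $\xi+\xi^{-1}=2\sin u$ and $\xi-\xi^{-1}=-2\ii\cos u$. The product is a constant times the square of $(\xi^{1/2}+\xi^{-1/2})\prod_{r\geq1}(1+\xi q^r)(1+\xi^{-1}q^r)$. It has period $2\pi$ in $u$. Under $u\mapsto u+\pi\tau$ it is multiplied by $-q^{-1}e^{-2\ii u}$, as is $\vartheta_4(u)$. So its quotient by $\Theta(X)=e^{-XY/2}A(X)$ is elliptic in $X$ with periods $4K$ and $2\ii K'$. The quotient has a double zero at $-K$, simple poles at $\ii K'$ and $2K+\ii K'$, and the value $1$ at $0$. Hence it is $1+\sn X$.

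For the sum we use the partial fraction decomposition
\[
\frac1{q^r+q^{-r}+2\sin u}=\frac1{2\ii\cos u}\Big(\frac1{1+\xi q^r}-\frac1{1+\xi^{-1}q^r}\Big)\,,\qquad
\frac1{1+\xi q^r}=\frac{1-\xi q^r}{1+e^{2\ii u}q^{2r}}\,.
\]
Let $z=\hK x$ with $q<|e^{2\ii x}|<1$. Apply \eqref{eqnKronecker} with $y=u+\frac\pi2$, once at $x$ and once at $x+\frac{\pi\tau}2$. Then \eqref{eqnthetas} gives
\[
\sum_{r\in\ZZ}\frac{e^{2\ii rx}}{1+\xi q^r}
=\frac{\ii\,\vartheta_1'}{2\vartheta_2(u)}\Big(\frac{\vartheta_2(x+u)}{\vartheta_1(x)}+\frac{\vartheta_3(x+u)}{\vartheta_4(x)}\Big)=\frac\ii2\hK\varphi(z)\,.
\]
In the same way the sum with $\xi^{-1}$ in place of $\xi$ is $-\frac\ii2\hK\varphi(-z)$. Subtracting and using $\pi/K=2/\hK$ proves the second formula in this strip. It extends to real $z$ by continuity.
\end{proof}
\end{appendices}

\begin{thebibliography}{ONGP01}

\bibitem[AFLT11]{AFLT} V.~Alba, V.~Fateev, A.~Litvinov and G.~Tarnopolskiy, \emph{On combinatorial expansion of the conformal blocks arising from AGT conjecture}, Lett. Math. Phys. \textbf{98} (2011), 33--64.

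\bibitem[AGT10]{AGT} L.~Alday, D.~Gaiotto and Y.~Tachikawa, \emph{Liouville correlation functions from four-dimensional gauge theories}, Lett. Math. Phys. \textbf{91} (2010), 167--197.

\bibitem[AMM11]{AMM} M.~Assis, J.-M.~Maillard and B.~McCoy, \emph{Factorization of the Ising model form factors}, J. Phys. A \textbf{44} (2011), 305004.

\bibitem[BR18]{BR} C.~Beem and L.~Rastelli, \emph{Vertex operator algebras, Higgs branches, and modular differential equations}, JHEP \textbf{08} (2018), 114.

\bibitem[BPZ84]{BPZ} A.~Belavin, A.~Polyakov and A.~Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nucl. Phys. B \textbf{241} (1984), 333--380.

\bibitem[BSA88]{BSA} L.~Benoit and Y.~Saint-Aubin, \emph{Degenerate conformal field theories and explicit expressions for some null vectors}, Phys. Lett. B \textbf{215} (1988), 517--522.

\bibitem[BHM$^+$07]{BHM} S.~Boukraa, S.~Hassani, J.-M.~Maillard, B.~McCoy, W.~Orrick and N.~Zenine, \emph{Holonomy of the Ising model form factors}, J. Phys. A \textbf{40} (2007), 75--111.

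\bibitem[BDF15]{BDF} J.~Bourdier, N.~Drukker and J.~Felix, \emph{The exact Schur index of $\mathcal N=4$ SYM}, JHEP \textbf{11} (2015), 210.

\bibitem[DMS97]{DMS} P.~Di Francesco, P.~Mathieu and D.~S\'en\'echal, \emph{Conformal Field Theory}, Springer, 1997.

\bibitem[DF84]{DF} V.~Dotsenko and V.~Fateev, \emph{Conformal algebra and multipoint correlation functions in 2D statistical models}, Nucl. Phys. B \textbf{240} (1984), 312--348.

\bibitem[FF90]{FF} B.~Feigin and D.~Fuchs, \emph{Representations of the Virasoro algebra}, in: Representation of Lie groups and related topics, Gordon and Breach, 1990, 465--554.

\bibitem[Fro82]{Fro} G.~Frobenius, \emph{Ueber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. \textbf{93} (1882), 53--68.

\bibitem[GIL13]{GIL} O.~Gamayun, N.~Iorgov and O.~Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and IIIs}, J. Phys. A \textbf{46} (2013), 335203.

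\bibitem[LPY25]{LPY} Y.~Li, Y.~Pan and W.~Yan, \emph{Chiral algebra, Wilson lines, and mixed Hodge structure of Coulomb branch}, preprint, 2025.

\bibitem[LM07]{LM} I.~Lyberg and B.~McCoy, \emph{Form factor expansion of the row and diagonal correlation functions of the two-dimensional Ising model}, J. Phys. A \textbf{40} (2007), 3329--3346.

\bibitem[MG10]{MG} V.~Mangazeev and A.~Guttmann, \emph{Form factor expansions in the 2D Ising model and Painlev\'e VI}, Nucl. Phys. B \textbf{838} (2010), 391--412.

\bibitem[MMS11]{MMS} A.~Mironov, A.~Morozov and Sh.~Shakirov, \emph{A direct proof of AGT conjecture at $\beta=1$}, JHEP \textbf{02} (2011), 067.

\bibitem[ONGP01]{ONGP} W.~Orrick, B.~Nickel, A.~Guttmann and J.~Perk, \emph{The susceptibility of the square lattice Ising model: new developments}, J. Stat. Phys. \textbf{102} (2001), 795--841.

\bibitem[PP22]{PP} Y.~Pan and W.~Peelaers, \emph{Exact Schur index in closed form}, Phys. Rev. D \textbf{106} (2022), 045017.

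\bibitem[WW27]{WW} E.~Whittaker and G.~Watson, \emph{A Course of Modern Analysis}, fourth edition, Cambridge University Press, 1927.

\bibitem[Zho23]{Zho} J.~Zhou, \emph{Gromov--Witten generating series of elliptic curves as configuration space integrals}, arXiv:2304.03912.

\end{thebibliography}

\end{document}
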